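\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\norm}[1]{\lVert#1\rVert}
\setlist[enumerate]{label=\textnormal{(\roman*)},leftmargin=2em}

\title{Completely monotonic energies of five points on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ballinger, Blekherman, Cohn, Giansiracusa, Kelly and Sch\"urmann conjectured that every completely monotonic energy of five points on the sphere is minimized by the triangular bipyramid or by a square pyramid. We disprove this conjecture and prove its correct form. For every completely monotonic potential that is not affine, all local and global minimizers lie in an explicit two-parameter family, and the number of parameters cannot be lowered. More generally, every equilibrium that does not lie on a great circle has two perpendicular mirror planes. As an application, we find all equilibria of the Riesz $s$-energy for $0\le s\le6$. The proofs use no computer assistance.
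\end{abstract}

\maketitle

\section{Introduction and results}

For a potential $v:(0,4]\to\R$ and a configuration $Y=(y_1,\ldots,y_5)$ of distinct points on the unit sphere $\Sph\subset\R^3$, the $v$-energy of $Y$ is
\[
 E_v(Y)=\sum_{1\le i<j\le5}v(\norm{y_i-y_j}^2).
\]
The potential is \emph{completely monotonic} if it is smooth and $(-1)^kv^{(k)}\ge0$ for all $k\ge0$, and \emph{strictly} so if none of these derivatives has a zero. Up to additive constants, this class contains the Riesz $s$-potentials for $s>-2$, which are $v(r)=r^{-s/2}/s$ for $s\ne0$ and $v(r)=-\frac12\log r$ for $s=0$.

For two, three, four or six points, a single configuration minimizes all completely monotonic energies \cite{CK}. Five is the smallest number for which the minimizer depends on the potential. Melnyk, Knop and Smith \cite{MKS} observed numerically that the triangular bipyramid gives way to a square pyramid at a Riesz exponent $s_*\approx15.048$, and Schwartz \cite{Sch23} proved that this transition occurs. As $s\to\infty$, the minimizers converge to the square pyramid with base on the equator \cite{BHS}. Table~\ref{tab:known} lists the potentials for which minimizers have been identified. The results in \cite{HS,Sch13,Sch23} are computer-assisted.

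\begin{table}[htbp]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
Potential & Minimizer & References\\
\midrule
Riesz, $s=0$ & Triangular bipyramid & \cite{DLT,DM}\\
Riesz, $s=-1,1,2$ & Triangular bipyramid & \cite{HS,Sch13}\\
Riesz, $-2<s<s_*$, $s\neq0$ & Triangular bipyramid & \cite{Sch23}\\
Riesz, $s_*<s<15+25/512$ & Square pyramid & \cite{Sch23}\\
$(4-r)^2$ & Triangular bipyramid & \cite{Tum}\\
$(4-r)^k$, $k=3,4,5,6$ & Triangular bipyramid & \cite{Sch23}\\
\bottomrule
\end{tabular}
\vspace{0.3cm}
\caption{Earlier results for five points.}
\label{tab:known}
\end{table}

Ballinger, Blekherman, Cohn, Giansiracusa, Kelly and Sch\"urmann \cite[Section~2.1]{BB} conjectured that these two shapes account for the whole class: every completely monotonic energy should be minimized by the triangular bipyramid or by a square pyramid of suitable height. We show that this is false, and we find the family that takes their place.

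\subsection{Optimality of a two-parameter family}

For $a,b\in(-1,1)$, let $X(a,b)$ consist of the five points
\begin{equation}\label{eq:family}
 (0,0,1),\qquad \bigl(\pm\sqrt{1-a^2},\,0,\,-a\bigr),\qquad \bigl(0,\,\pm\sqrt{1-b^2},\,-b\bigr).
\end{equation}
Then $X(\frac12,0)$ is the triangular bipyramid, and the configurations $X(z,z)$ are the square pyramids. In chemistry, the passage between the two within this family is known as the Berry pseudorotation \cite{Ber}. Configurations are \emph{congruent} if they agree up to an orthogonal map and a relabeling. For instance, $X(a,b)$ is congruent to $X(b,a)$. The relevant parameters form the triangle
\[
 \Delta=\{(a,b):0\le b\le a\le\tfrac12\}.
\]

\begin{theorem}\label{thm:global}
Let $v$ be completely monotonic on $(0,4]$ and not affine. Then $E_v$ attains its minimum, and every global minimizer is congruent to $X(a,b)$ for some $(a,b)\in\Delta$.
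\end{theorem}

If $v$ is affine and nonincreasing, then every configuration with centroid zero, such as $X(\frac12,0)$, is a minimizer. So the family contains a minimizer for every completely monotonic potential.

Theorem~\ref{thm:global} comes from a statement about all critical points of $E_v$, which we call \emph{equilibria}. It needs much less than complete monotonicity.

\begin{definition}
A potential $v\in C^2((0,4])$ is \emph{admissible} if $-v'$ is nonnegative, strictly decreasing and convex.
\end{definition}

\begin{theorem}\label{thm:symmetry}
Let $v$ be admissible.
\begin{enumerate}
\item Every equilibrium of $E_v$ either lies on a great circle or is congruent to $X(a,b)$ for some $a,b\in(-1,1)$.
\item Every local minimizer of $E_v$ is congruent to $X(a,b)$ for some $(a,b)\in\Delta$.
\end{enumerate}
\end{theorem}

Two earlier results are close to Theorem~\ref{thm:symmetry}. Dragnev and Musin \cite{DM}, following \cite{Dra,DLT}, classified the equilibria of $d+2$ points on the sphere in $\R^d$ for the logarithmic potential. Schwartz \cite{Sch23} constructed, for Riesz exponents $s\ge12$, an energy-decreasing retraction onto the family \eqref{eq:family} from a small explicit region of the configuration space.

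\subsection{Minimizers beyond pyramids and bipyramids}

The conjecture already fails for a sum of two Riesz potentials.

\begin{theorem}\label{thm:counter}
The following hold.
\begin{enumerate}
\item For $v(r)=(2/r)^{20}+(2/r)^{2000}$, the configuration $X(\frac1{10},\frac1{1000})$ has lower energy than the triangular bipyramid and than every square pyramid.
\item There is a nonempty open subset $U$ of $\R^2$, contained in $\Delta$, with the following property. For each $(a,b)\in U$, there is a strictly completely monotonic potential on $(0,4]$ whose only global minimizer, up to congruence, is $X(a,b)$.
\end{enumerate}
\end{theorem}

Distinct interior points of $\Delta$ give incongruent configurations. Thus the conjecture cannot be repaired by adding countably many smooth one-parameter families, and the number of parameters in Theorem~\ref{thm:global} is optimal. We do not determine the exact set of points of $\Delta$ that occur.

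\subsection{Equilibria of Riesz energies}

Dragnev and Musin \cite[Section~6.2]{DM} asked for all equilibria of five points under Riesz potentials. For every $s>-2$, Theorem~\ref{thm:symmetry} reduces this question, away from great circles, to two equations in two unknowns. We answer it completely in a range that includes the Coulomb case $s=1$.

\begin{theorem}\label{thm:riesz}
For $0\le s\le6$, the Riesz $s$-energy has exactly three equilibria up to congruence: the regular pentagon on a great circle, one square pyramid, and the triangular bipyramid. Only the bipyramid is a local minimizer.
\end{theorem}

The case $s=0$ is contained in \cite{DM}. For $s=1$, the theorem includes Schwartz's solution of the five-electron Thomson problem \cite{Sch13}. Some upper bound on $s$ is to be expected, since computations show a bifurcation of the square pyramid near $s=13.52$ \cite{BC}.

\subsection{Sources of the ideas}

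Kryvonos, Liehr and Taylor \cite{KLT} disproved an eight-point conjecture of Cohn and Woo by adding a very steep potential to a slowly varying one, so that the two summands act on different scales. Theorem~\ref{thm:counter} rests on their idea. They compute a second variation, whereas we compare energies directly, because two competing shapes have to be beaten at once.

The proof of Theorem~\ref{thm:symmetry} uses the stress matrix of rigidity theory \cite{Con}. A bound on its rank is also the starting point of \cite{DM}, and the mirror relation defined below is taken from \cite{Dra}. Deriving symmetry from a low-rank force matrix and convexity has a precedent in Albouy's work on four-body central configurations \cite{Alb}. The matrices in \cite{Alb,DM} can be reduced to rank one. Ours has rank two and is indefinite, and Sections~\ref{sec:stress} and~\ref{sec:mirror} supply the argument for that situation.

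\section{Notation and proof strategy}

\subsection{Notation}

We put $t_{ij}=y_i\cdot y_j$, $f(t)=v(2-2t)$ and $\phi=f'$, so that $E_v(Y)=\sum_{i<j}f(t_{ij})$. Admissibility means that $\phi$ is nonnegative, strictly increasing and convex on $[-1,1)$. In that case, $\phi$ and $\phi'$ are positive on $(-1,1)$. For $t,t'\in[-1,1)$, not both equal to $-1$, we set
\[
 K(t,t')=\frac{t-t'}{\phi(t)-\phi(t')}\quad(t\ne t'),\qquad K(t,t)=\frac1{\phi'(t)}.
\]
The function $K$ is positive and symmetric. Since $\phi$ is convex, \emph{$K$ is nonincreasing in each variable}.

Two distinct indices are \emph{mirror related}, written $i\sim j$, if $t_{ik}=t_{jk}$ for all $k\notin\{i,j\}$. Equivalently, the reflection that exchanges $y_i$ and $y_j$ fixes the other three points. At least one pair is not mirror related, because $\R^3$ does not contain five equidistant points. A \emph{dependence} of $Y$ is a vector $w\in\R^5$ with $\sum_kw_ky_k=0$.

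\subsection{Proof strategy}

Section~\ref{sec:reduced} describes the equilibria within the family \eqref{eq:family} and shows that minimizers exist.

In Section~\ref{sec:stress}, we write the forces $\phi(t_{ij})$ of an equilibrium as Lorentzian inner products of five vectors in a plane. These vectors have a natural order. For each pair $i\not\sim j$, the equilibrium equations say that a certain sum of three squares, minimized over all Lorentz frames, equals $1-t_{ij}$. The weights in this sum are values of $K$.

In Section~\ref{sec:mirror}, the monotonicity of $K$ lets us compare these minima for different pairs. The comparison forces a mirror relation among the first three points and another among the last three. In Section~\ref{sec:proofs}, the same sums of squares appear in the second variation of the energy, and we deduce Theorems~\ref{thm:global}, \ref{thm:symmetry} and~\ref{thm:riesz}. Theorem~\ref{thm:counter} is proved in Section~\ref{sec:counter}.

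\section{The reduced energy and the existence of minimizers}\label{sec:reduced}

Counting the inner products in \eqref{eq:family} gives
\begin{equation}\label{eq:G}
 G_f(a,b):=E_v(X(a,b))=4f(ab)+2f(-a)+2f(-b)+f(2a^2-1)+f(2b^2-1).
\end{equation}

\begin{proposition}\label{prop:reduced}
Let $v$ be admissible. Then $X(a,b)$ is an equilibrium if and only if
\begin{equation}\label{eq:stationary}
 \phi(-a)=2a\phi(2a^2-1)+2b\phi(ab),\qquad
 \phi(-b)=2b\phi(2b^2-1)+2a\phi(ab).
\end{equation}
Every solution satisfies $\operatorname{sgn}b=\operatorname{sgn}(1-2a)$ and $\operatorname{sgn}a=\operatorname{sgn}(1-2b)$. Exactly one solution has $a=b$.
\end{proposition}

\begin{proof}
The gradient of $E_v$ at $X(a,b)$ is invariant under the two coordinate reflections that preserve $X(a,b)$. Its component at the pole is therefore zero, and its other components are tangent to meridians and are mirror images in pairs. So it vanishes if and only if $\nabla G_f(a,b)=0$, which is \eqref{eq:stationary}.

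The number $\phi(-a)-2a\phi(2a^2-1)$ has the sign of $1-2a$. This is clear for $a\le0$, and for $a>0$ it follows from $-a-(2a^2-1)=(1-2a)(1+a)$ and the monotonicity of $\phi$. As $\phi(ab)>0$, we obtain the first sign condition, and the second is symmetric.

If $a=b=z$, then $0<z<\frac12$, and \eqref{eq:stationary} says that $\phi(-z)-2z\phi(2z^2-1)-2z\phi(z^2)$ vanishes. This function is strictly decreasing on $[0,\frac12]$, positive at $0$ and negative at $\frac12$.
\end{proof}

\begin{lemma}\label{lem:existence}
If $v$ is completely monotonic and not affine, then $v$ is admissible and $E_v$ attains its minimum among configurations of distinct points.
\end{lemma}

\begin{proof}
All derivatives of $f$ are nonnegative on $[-1,1)$. By Bernstein's theorem \cite[Chapter~IV, \S3]{Wid}, we have $f(t)=\sum_{k\ge0}c_k(1+t)^k$ on $[-1,1)$ with $c_k\ge0$. Some $c_k$ with $k\ge2$ is positive, so $v$ is admissible.

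Extend $f$ to $t=1$ by its limit in $(0,\infty]$. The energy is then lower semicontinuous on $(\Sph)^5$ and has a minimizer there. It remains to exclude repeated points. For $k\ge1$, the sum $\sum_{i<j}(1+t_{ij})^k$ equals $6+3\cdot2^{-k}$ for the bipyramid. Consider this sum for a configuration with a repeated point. For $k=1$ it equals $\frac{15}2+\frac12\norm{\sum_iy_i}^2\ge\frac{15}2$. For $k=2$, the Cauchy--Schwarz inequality for the nine other pairs shows that it is at least $4+\frac19(\frac{11}2)^2>\frac{27}4$. For $k\ge3$ it is at least $8$. Such a configuration therefore has larger energy than the bipyramid.
\end{proof}

\section{Reduction of the equilibrium equations to sums of squares}\label{sec:stress}

In this section and the next, $v$ is admissible and $Y$ is an equilibrium of $E_v$.

\subsection{The stress matrix}

For each $i$, the vector $\sum_{j\ne i}\phi(t_{ij})y_j$ is a multiple of $y_i$. Hence, every row of the symmetric matrix $\Omega$ given by
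\[
 \Omega_{ij}=\phi(t_{ij})\quad(i\ne j),\qquad \Omega_{ii}=-\sum_{j\ne i}t_{ij}\,\phi(t_{ij})
\]
is a dependence of $Y$. The off-diagonal entries are nonnegative, and they can vanish only for antipodal pairs. In particular, \emph{each row has at most one off-diagonal zero}.

\begin{lemma}\label{lem:pair}
Let $i\ne j$. Every dependence $w$ satisfies
\begin{equation}\label{eq:pair}
 (1-t_{ij})(w_j-w_i)=\sum_{k\ne i,j}(t_{ik}-t_{jk})\,w_k.
\end{equation}
If $i\sim j$, then $w_i=w_j$. If $i\not\sim j$, then $\Omega_{ii}-2\Omega_{ij}+\Omega_{jj}<0$.
\end{lemma}

\begin{proof}
Taking the inner product of $\sum_kw_ky_k=0$ with $y_i-y_j$ gives \eqref{eq:pair}, and the claim for $i\sim j$ follows. If $i\not\sim j$, take $w_k=\Omega_{ik}-\Omega_{jk}$. The right-hand side of \eqref{eq:pair} is then positive, since $\phi$ is strictly increasing, and $w_j-w_i=-(\Omega_{ii}-2\Omega_{ij}+\Omega_{jj})$.
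\end{proof}

From here until the end of Section~\ref{sec:mirror}, we assume that $Y$ does not lie on a great circle. The dependences then form a space of dimension two.

\begin{lemma}\label{lem:factor}
After relabeling the points, there are dependences $p$ and $q$ with $\Omega_{ij}=p_iq_j+q_ip_j$ for all $i,j$, such that the following hold.
\begin{enumerate}
\item Let $i<j$. If $i\sim j$, then $p_i=p_j$ and $q_i=q_j$. If $i\not\sim j$, then $p_i>p_j$ and $q_i<q_j$.
\item We have $p_3=q_3>0$, $q_2\ge0$ and $p_4\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrix $\Omega$ has rank at most two, and by Lemma~\ref{lem:pair} it is not positive semidefinite. If it were negative semidefinite, then $-\Omega$ would be the Gram matrix of five nonzero vectors in $\R^2$ with no acute angle between them, which is impossible. So $\Omega$ has one positive and one negative eigenvalue. Consequently, $\Omega=pq^T+qp^T$ with $p,q$ in the column space of $\Omega$, and these vectors are dependences.

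We have $\Omega_{ii}-2\Omega_{ij}+\Omega_{jj}=2(p_i-p_j)(q_i-q_j)$. If we label the points so that $p_1\ge\dots\ge p_5$, then (i) follows from Lemma~\ref{lem:pair}.

If $p_3\ge0\ge q_3$, then (i) gives $\Omega_{13},\Omega_{23}\le0$. If $p_3\le0\le q_3$, it gives $\Omega_{34},\Omega_{35}\le0$. Either case would put two off-diagonal zeros in the third row, so $p_3q_3>0$. We replace $(p,q)$ by $(\lambda p,q/\lambda)$ for a suitable $\lambda\ne0$, and reverse the labels if $\lambda<0$, to obtain $p_3=q_3>0$. Finally, $q_2<0$ would imply $\Omega_{12}<0$, and $p_4<0$ would imply $\Omega_{45}<0$.
\end{proof}

We fix this labeling. By (i), if $i<j$ and $i\not\sim j$, then $i'\not\sim j'$ whenever $i'\le i$ and $j\le j'$. The conclusions of Lemma~\ref{lem:factor} are preserved by the \emph{reversal}, which replaces each index $k$ by $6-k$ and exchanges $p$ and $q$.

\subsection{Lorentz frames}

For $\sigma\in\R$, define the dependences
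\[
 T(\sigma)=\frac{e^{-\sigma}q+e^{\sigma}p}{\sqrt2},\qquad
 Z(\sigma)=\frac{e^{-\sigma}q-e^{\sigma}p}{\sqrt2}.
\]
For every $\sigma$, they satisfy
\begin{equation}\label{eq:lorentz}
 \Omega_{ij}=T_iT_j-Z_iZ_j,\qquad Z_1\le\dots\le Z_5,\qquad T_2,T_3,T_4>0,
\end{equation}
and $Z_i<Z_j$ whenever $i<j$ and $i\not\sim j$. Moreover, $Z_3(0)=0$, $Z'=-T$, and
\begin{equation}\label{eq:boost}
 Z(\sigma+\tau)=Z(\sigma)\cosh\tau-T(\sigma)\sinh\tau.
\end{equation}
For $i<j$, we introduce the function
\[
 R_{ij}(\sigma)=\sum_{k\ne i,j}K(t_{ik},t_{jk})\,Z_k(\sigma)^2.
\]
Its coefficients are defined, because $y_k$ cannot be antipodal to both $y_i$ and $y_j$.

\begin{lemma}\label{lem:R}
Let $i<j$ and $i\not\sim j$. Then the following hold.
\begin{enumerate}
\item The function $R_{ij}$ attains its minimum on $\R$, and $\min R_{ij}=1-t_{ij}$.
\item If $k$ is the smallest and $l$ the largest index outside $\{i,j\}$, then $t_{ik}<t_{jk}$ and $t_{il}>t_{jl}$.
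\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:factor}(i), there is a $\sigma$ with $T_i(\sigma)=T_j(\sigma)$. We evaluate $T$ and $Z$ at this $\sigma$. Let $J$ be the set of the three other indices, and put $\kappa_r=K(t_{ir},t_{jr})$ for $r\in J$. By \eqref{eq:lorentz},
\begin{equation}\label{eq:difference}
 t_{ir}-t_{jr}=\kappa_r(\Omega_{ir}-\Omega_{jr})=(Z_j-Z_i)\,\kappa_rZ_r,\qquad r\in J.
\end{equation}
Applying \eqref{eq:pair} to $w=T$ and to $w=Z$, and dividing by $Z_j-Z_i>0$, we get
\begin{equation}\label{eq:balance}
 \sum_{r\in J}\kappa_rT_rZ_r=0,\qquad \sum_{r\in J}\kappa_rZ_r^2=1-t_{ij}.
\end{equation}
With \eqref{eq:boost}, this gives
\[
 R_{ij}(\sigma+\tau)=(1-t_{ij})\cosh^2\tau+\sinh^2\tau\sum_{r\in J}\kappa_rT_r^2,
\]
which proves (i).

Suppose that the numbers $Z_r$, $r\in J$, are all nonnegative or all nonpositive. Then $T_rT_{r'}\ge\Omega_{rr'}$ for distinct $r,r'\in J$. At least two of these three entries of $\Omega$ are positive, so the numbers $T_r$, $r\in J$, are nonzero and have the same sign. The first identity in \eqref{eq:balance} now forces $Z_r=0$ for all $r\in J$, which contradicts the second. Hence $Z_k<0<Z_l$, and (ii) follows from \eqref{eq:difference}.
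\end{proof}

The next lemma allows us to compare the functions $R_{ij}$ term by term.

\begin{lemma}\label{lem:compare}
Let $j\in\{2,3\}$ and $\sigma\in\R$. Then there exists $\sigma'\in\R$ with
\[
 |Z_j(\sigma')|\le|Z_1(\sigma)|,\qquad |Z_4(\sigma')|\le|Z_4(\sigma)|,\qquad |Z_5(\sigma')|\le|Z_5(\sigma)|.
\]
\end{lemma}

\begin{proof}
If $Z_j(\sigma)\le0$, take $\sigma'=\sigma$. Otherwise, note that $Z_j$ decreases strictly to $-\infty$, and let $\sigma'>\sigma$ be its zero. On $[\sigma,\sigma']$ and for $l\in\{4,5\}$, we have $Z_l\ge Z_j\ge0$, and hence $T_jT_l=\Omega_{jl}+Z_jZ_l\ge0$. Thus $T_l\ge0$, so that $Z_l$ is nonnegative and nonincreasing on this interval.
\end{proof}

\section{The two mirror symmetries}\label{sec:mirror}

The following proposition is the main step in the proof of Theorem~\ref{thm:symmetry}.

\begin{proposition}\label{prop:mirror}
We have $1\sim2$ or $2\sim3$.
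\end{proposition}

\begin{proof}
Assume that $1\not\sim2$ and $2\not\sim3$. Then also $1\not\sim3$ and $1\not\sim5$. Lemma~\ref{lem:R}(ii) for the pairs $(1,2)$ and $(2,3)$ gives
\begin{equation}\label{eq:order}
 t_{12}<t_{13}<t_{23},\qquad t_{35}<t_{25}<t_{15}.
\end{equation}
In this proof, $T_k$ and $Z_k$ without an argument denote the values at $0$. Thus $Z_1<Z_2<Z_3=0\le Z_4\le Z_5$, and
\begin{equation}\label{eq:rest}
 T_k=\phi(t_{3k})/T_3\ge0,\qquad k\ne3.
\end{equation}

\smallskip
\textbf{Step 1.} We show that $t_{14}<t_{24}$. Otherwise, \eqref{eq:order} and the monotonicity of $K$ give
\[
 K(t_{12},t_{23})\le K(t_{12},t_{13}),\qquad K(t_{1k},t_{3k})\le K(t_{2k},t_{3k})\quad(k=4,5).
\]
The left-hand sides are the coefficients of $Z_2^2,Z_4^2,Z_5^2$ in $R_{13}$. The right-hand sides are those of $Z_1^2,Z_4^2,Z_5^2$ in $R_{23}$. Lemma~\ref{lem:compare} with $j=2$ therefore yields $\min R_{13}\le\min R_{23}$. By Lemma~\ref{lem:R}(i), this means $t_{13}\ge t_{23}$, contrary to \eqref{eq:order}.

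Since $t_{14}<t_{24}$ and $t_{15}>t_{25}$, we have $4\not\sim5$, and hence $3\not\sim5$. Lemma~\ref{lem:R}(ii) for the pairs $(1,5)$ and $(3,5)$ now gives
\begin{equation}\label{eq:order2}
 t_{12}<t_{25},\qquad t_{14}>t_{45},\qquad t_{13}<t_{15}.
\end{equation}

\smallskip
\textbf{Step 2.} Put $\kappa=K(t_{15},t_{25})$. We show that $\kappa Z_5^2\ge1-t_{12}$. By \eqref{eq:order} and \eqref{eq:rest}, we have $T_1<T_2$ and $T_5\ge0$. Hence
\[
 t_{15}-t_{25}=\kappa\bigl((T_1-T_2)T_5+(Z_2-Z_1)Z_5\bigr)\le\kappa(Z_2-Z_1)Z_5.
\]
Using \eqref{eq:pair} with $w=Z$, and then Step 1, we obtain
\[
 (1-t_{12})(Z_2-Z_1)=(t_{14}-t_{24})Z_4+(t_{15}-t_{25})Z_5\le\kappa(Z_2-Z_1)Z_5^2,
\]
which is the claim.

\smallskip
\textbf{Step 3.} Let $\sigma$ be a minimum point of $R_{23}$. We show that
\begin{equation}\label{eq:small}
 Z_1(\sigma)^2+Z_5(\sigma)^2<Z_5^2,\qquad \sigma>0,\qquad |Z_1|<|Z_5|.
\end{equation}
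By \eqref{eq:order} and \eqref{eq:order2}, the coefficients $K(t_{12},t_{13})$ and $K(t_{25},t_{35})$ of $R_{23}$ are both at least $\kappa$. Together with Step 2, this gives
\[
 \kappa\bigl(Z_1(\sigma)^2+Z_5(\sigma)^2\bigr)\le R_{23}(\sigma)=1-t_{23}<1-t_{12}\le\kappa Z_5^2,
\]
which is the first inequality. If $\sigma\le0$, then \eqref{eq:boost} and $T_5\ge0$ would give $Z_5(\sigma)\ge Z_5\ge0$, contradicting it. So $\sigma>0$. Now \eqref{eq:boost} and $T_1\ge0$ give $Z_1(\sigma)\le Z_1<0$, and the third inequality follows from the first.

\smallskip
\textbf{Step 4.} We derive a contradiction. If $3\not\sim4$, then, since $4\not\sim5$, Steps 1--3 apply after the reversal as well. They give $|Z_5|<|Z_1|$, which is incompatible with \eqref{eq:small}.

Hence $3\sim4$, and $Z_3=Z_4=0$. The dependence $Z$ then reads $Z_5y_5=|Z_1|y_1+|Z_2|y_2$, so that $Z_5\le2|Z_1|$. Moreover, $t_{13}=t_{14}>t_{45}=t_{35}$ by \eqref{eq:order2}, and therefore $T_1>T_5$ by \eqref{eq:rest}. As $\sigma>0$, it follows that
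\[
 Z_5(\sigma)-Z_1(\sigma)=(Z_5-Z_1)\cosh\sigma+(T_1-T_5)\sinh\sigma\ge\tfrac32Z_5.
\]
Thus $Z_1(\sigma)^2+Z_5(\sigma)^2\ge\frac12(Z_5(\sigma)-Z_1(\sigma))^2\ge\frac98Z_5^2$, which contradicts \eqref{eq:small}.
\end{proof}

\begin{corollary}\label{cor:types}
After a reversal if necessary, $Y$ is of one of the following two types:
\[
 \textnormal{(I)}\quad 1\sim2,\ \ 4\sim5;\qquad\qquad
 \textnormal{(II)}\quad 1\not\sim2,\ \ 2\sim3,\ \ 4\sim5.
\]
\end{corollary}

\begin{proof}
Suppose that $1\not\sim2$ and $4\not\sim5$. Proposition~\ref{prop:mirror} and its reversal give $2\sim3$ and $3\sim4$, so that $t_{12}=t_{14}$ and $t_{25}=t_{45}$. But Lemma~\ref{lem:R}(ii) for the pair $(1,5)$ gives $t_{12}<t_{25}$ and $t_{14}>t_{45}$, a contradiction. We may therefore assume $4\sim5$, and Proposition~\ref{prop:mirror} leaves the two stated types.
\end{proof}

\section{Second variation and proof of Theorems \ref{thm:global}, \ref{thm:symmetry} and \ref{thm:riesz}}\label{sec:proofs}

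\subsection{Admissible potentials}

We test local minimality by pushing points out of a plane.

\begin{lemma}\label{lem:variation}
Let $Y$ be any equilibrium, let $n\in\Sph$, and let $I$ be a set of indices with $n\cdot y_k=0$ for all $k\in I$. Given $\xi\in\R^I$, replace $y_k$ by $\cos(\varepsilon\xi_k)y_k+\sin(\varepsilon\xi_k)n$ for each $k\in I$. The second derivative of the energy at $\varepsilon=0$ is
\begin{equation}\label{eq:variation}
 \sum_{k\in I}\xi_k^2\sum_{j\notin I}\phi'(t_{jk})(n\cdot y_j)^2+\sum_{k,l\in I}\Omega_{kl}\xi_k\xi_l.
\end{equation}
\end{lemma}

\begin{proof}
For $k\in I$ and $j\notin I$, the first two derivatives of $t_{jk}$ at $\varepsilon=0$ are $\xi_k\,n\cdot y_j$ and $-\xi_k^2t_{jk}$. For distinct $k,l\in I$, those of $t_{kl}$ are $0$ and $2\xi_k\xi_l-(\xi_k^2+\xi_l^2)t_{kl}$. The chain rule and the definition of $\Omega_{kk}$ give \eqref{eq:variation}.
\end{proof}

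\begin{proof}[Proof of Theorem~\ref{thm:symmetry}]
(i) Let $Y$ be an equilibrium that does not lie on a great circle. By Corollary~\ref{cor:types}, we can write the five indices as $i,j,k,l,m$ with $i\sim j$ and $k\sim l$. The nonzero vectors $y_i-y_j$, $y_k-y_l$ and $y_m$ are pairwise orthogonal. The sums $y_i+y_j$ and $y_k+y_l$ are orthogonal to the first two of them, so they are multiples of $y_m$. Using the three directions as coordinate axes brings $Y$ into the form \eqref{eq:family}.

(ii) Let $Y$ be a local minimizer. Suppose first that $Y$ lies on a great circle, with unit normal $n$. Choose $i\not\sim j$, let $I$ contain all five indices, and let $\xi_i=1$, $\xi_j=-1$ and $\xi_k=0$ otherwise. Then \eqref{eq:variation} is negative by Lemma~\ref{lem:pair}, which is impossible. Thus Corollary~\ref{cor:types} applies.

Suppose next that $Y$ is of type (II). Lemma~\ref{lem:R}(ii) for the pair $(1,2)$ and the two mirror relations give $t_{12}=t_{13}<t_{23}$, and $t_{1k}>t_{2k}=t_{3k}$ for $k=4,5$. Hence
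\[
 K(t_{13},t_{23})\le K(t_{12},t_{13}),\qquad K(t_{1k},t_{2k})\le K(t_{2k},t_{3k})\quad(k=4,5).
\]
Lemma~\ref{lem:compare} with $j=3$ shows that
\begin{equation}\label{eq:unstable}
 R_{23}(\sigma)\ge\min R_{12}=1-t_{12}>1-t_{23}\qquad\text{for all }\sigma\in\R.
\end{equation}
Since $p_1>0$ and $q_5>0$, the function $R_{23}$ tends to infinity as $\sigma\to\pm\infty$. Let $\sigma$ be a minimum point. We apply Lemma~\ref{lem:variation} with
\[
 I=\{1,4,5\},\qquad n=\frac{y_2-y_3}{\norm{y_2-y_3}},\qquad \xi_k=\frac{Z_k(\sigma)}{\phi'(t_{2k})}.
\]
Then $\sum_{k\in I}\xi_kZ_k(\sigma)=R_{23}(\sigma)$ and $\sum_{k\in I}\xi_kT_k(\sigma)=-\frac12R_{23}'(\sigma)=0$. Also, $(n\cdot y_2)^2+(n\cdot y_3)^2=1-t_{23}$. By \eqref{eq:lorentz}, the expression \eqref{eq:variation} equals
\[
 (1-t_{23})R_{23}(\sigma)-R_{23}(\sigma)^2,
\]
which is negative by \eqref{eq:unstable}. This again contradicts local minimality.

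So $Y$ is of type (I). It is congruent to some $X(a,b)$ with pole $y_3$, where $t_{12}=2a^2-1$ and $t_{23}=-a$. If $1\sim3$, then $t_{12}=t_{23}$. Otherwise, Lemma~\ref{lem:R}(ii) gives $t_{12}<t_{23}$. In both cases $2a^2-1\le-a$, that is, $a\le\frac12$. The reversal gives $b\le\frac12$, and Proposition~\ref{prop:reduced} then gives $a,b\ge0$. Exchanging $a$ and $b$ if necessary, we have $(a,b)\in\Delta$.
\end{proof}

Theorem~\ref{thm:global} follows from Lemma~\ref{lem:existence} and Theorem~\ref{thm:symmetry}(ii).

\subsection{The Riesz range \texorpdfstring{$0\le s\le6$}{0 <= s <= 6}}

Put $m=1+s/2\in[1,4]$, so that $\phi$ is a positive multiple of $(1-t)^{-m}$. For $a,b\in(-1,1)$ and $x\in\R$, define
\[
 A(x)=\frac{2a}{(2-2a)^x}+2b\Bigl(\frac{1+a}{1-ab}\Bigr)^x,\qquad
 B(x)=\frac{2b}{(2-2b)^x}+2a\Bigl(\frac{1+b}{1-ab}\Bigr)^x.
\]
Differentiating \eqref{eq:G} gives
\begin{equation}\label{eq:gradient}
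 \partial_aG_f=2\phi(-a)\bigl(A(m)-1\bigr),\qquad \partial_bG_f=2\phi(-b)\bigl(B(m)-1\bigr).
\end{equation}
We abbreviate $S=a+b$ and $P=ab$.

\begin{lemma}\label{lem:AB}
There is an open set $V\subset(0,\frac12)^2$, containing all $(a,b)$ with $a,b>0$ and $S\le\frac12$, such that $A(m)<B(m)$ whenever $(a,b)\in V$ and $a>b$.
\end{lemma}

\begin{proof}
Let $D=B-A$, $M=2(1-a)(1-b)$ and $N=1-P(6+4S+S^2-P)$. Expanding the powers gives
\[
 D(1)=2(a-b)\Bigl[\frac1{1-P}-\frac1M\Bigr],\qquad
 D(4)=2(a-b)\Bigl[\frac N{(1-P)^4}-\frac{N+8PS}{M^4}\Bigr].
\]
Let $V$ be the subset of $(0,\frac12)^2$ on which both brackets are positive. If $a,b>0$ and $S\le\frac12$, then $P\le\frac1{16}$, $M\ge1+2P$ and $N>\frac13$. Hence
\[
 \frac M{1-P}\ge1+3P,\qquad \frac{N+8PS}N<1+12P<(1+3P)^4,
\]
and so $(a,b)\in V$.

Now let $(a,b)\in V$ with $a>b$. The function $D$ is a nonzero linear combination of four exponentials. By Rolle's theorem, it has at most three real zeros, counted with multiplicity. One of them is $x=0$. Another lies in $(4,\infty)$, because $D(4)>0$ and the largest base $(1+a)/(1-ab)$ has a negative coefficient. As $D(1)$ and $D(4)$ are positive, the number of zeros in $(1,4)$ is even, and therefore it is zero.
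\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:riesz}]
An equilibrium on a great circle is given by angles $0=\theta_1<\dots<\theta_5<2\pi$. The Riesz potential is a convex and strictly decreasing function of the distance $2\sin((\theta_j-\theta_i)/2)$, which is strictly concave in $\theta_j-\theta_i$. So the energy is strictly convex in $(\theta_2,\ldots,\theta_5)$, and its only critical point is the regular pentagon. The pentagon is an equilibrium on $\Sph$ by symmetry.

By Theorem~\ref{thm:symmetry}(i) and \eqref{eq:gradient}, every other equilibrium is congruent to some $X(a,b)$ with $b\le a$ and $A(m)=B(m)=1$. Proposition~\ref{prop:reduced} leaves three cases.

If $a=\frac12$ and $b=0$, we have the bipyramid.

Suppose that $a>\frac12$ and $b=-c<0$, and put $u=2a-1$. From $B(m)=1$ and Bernoulli's inequality, we get
\[
 1+u>\Bigl(\frac{1+ac}{1-c}\Bigr)^m\ge1+m(1+a)c.
\]
Since $(1+u)(1-u)^{-m}\ge1+(m+1)u$, it follows that
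\[
 A(m)\ge1+(m+1)u-2c(1+a)^m>1+c(1+a)\bigl(m(m+1)-2^m\bigr).
\]
The concave function $\log(m(m+1))-m\log2$ is nonnegative at $m=1$ and $m=4$, and hence on $[1,4]$. So $A(m)>1$, and this case does not occur.

Finally, suppose that $0<b\le a<\frac12$. A direct calculation gives $(1-a)A(1)+(1-b)B(1)=3S$. Thus one of the two functions, say $F\in\{A,B\}$, satisfies $F(1)\ge3S/(2-S)$. If $S>\frac12$, then $F(1)>2S$, and Jensen's inequality with the weights $a/S$ and $b/S$ gives
\[
 F(m)\ge2S\Bigl(\frac{F(1)}{2S}\Bigr)^m>1,
\]
a contradiction. So $S\le\frac12$, and Lemma~\ref{lem:AB} forces $a=b$. By Proposition~\ref{prop:reduced}, there is exactly one such equilibrium $X(z,z)$. We have also shown that $(z,z)\in V$.

It remains to find the local minimizers. Both partial derivatives of $B(m)$ with respect to $a$ and $b$ are positive at $(z,z)$. Near that point, the equation $B(m)=1$ therefore defines $b$ as a decreasing function of $a$. For $a$ slightly larger than $z$, Lemma~\ref{lem:AB} gives $A(m)<1$ on this curve, so $G_f$ decreases strictly along it by \eqref{eq:gradient}. Hence the pyramid is not a local minimizer. Neither is the pentagon, by Theorem~\ref{thm:symmetry}(ii). The global minimizer provided by Lemma~\ref{lem:existence} must be the bipyramid.
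\end{proof}

\section{Counterexamples from potentials with two scales}\label{sec:counter}

\subsection{A sum of two Riesz potentials}

The potential in Theorem~\ref{thm:counter}(i) corresponds to
\[
 f_0=g+h,\qquad g(t)=(1-t)^{-20},\qquad h(t)=(1-t)^{-2000}.
\]
Informally, each summand counts the pairs that look orthogonal on its own scale. The bipyramid has six such pairs on both scales. A square pyramid can reduce the count to four for $h$, but then it has eight for $g$. Placing $a$ on the scale of $g$ and $b$ on the scale of $h$ gives six pairs for $g$ and four for $h$.

\begin{proof}[Proof of Theorem~\ref{thm:counter}\textup{(i)}]
The bipyramid has energy greater than $6f_0(0)=12$. By convexity, $g(t)\ge1+20t$ and $h(t)\ge1+2000t$. For every $z\in(-1,1)$, we therefore have
\[
 G_{f_0}(z,z)>4\bigl(g(z^2)+h(z^2)+g(-z)\bigr)\ge12+8000z^2-80z\ge11.8.
\]
Now let $a=\frac1{10}$ and $b=\frac1{1000}$. The first four terms of the binomial expansion give $1.1^{20}>6$, and hence $1.001^{2000}\ge1.1^{20}>6$. With Bernoulli's inequality, we obtain
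\[
 f_0(ab)\le\frac1{0.998}+\frac1{0.8}<2.253,\qquad
 f_0(-a)<\frac16+\frac1{200},\qquad f_0(-b)<\frac76.
\]
The last two terms of \eqref{eq:G} add up to at most $4\cdot1.98^{-20}<0.001$. Consequently,
\[
 G_{f_0}(a,b)<9.012+0.344+2.334+0.001<11.7.\qedhere
\]
\end{proof}

\subsection{An open set of minimizers}

We now perturb $f_0$ by interpolation polynomials.

\begin{proof}[Proof of Theorem~\ref{thm:counter}\textup{(ii)}]
The function $f_0$ and each of its derivatives have a positive lower bound on $[-1,1)$. Adding a polynomial of degree at most $10$ with sufficiently small coefficients therefore preserves the strict complete monotonicity of the potential.

Let $(a_0,b_0)$ be any minimum point of $G_{f_0}$ on $\Delta$. By Theorem~\ref{thm:global}, the configuration $X(a_0,b_0)$ is a global minimizer, and hence an equilibrium. Part (i) and Proposition~\ref{prop:reduced} give $0<b_0<a_0<\frac12$. Its inner products are thus ordered as
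\begin{equation}\label{eq:nodes}
 a_0b_0>-b_0>-a_0>2a_0^2-1>2b_0^2-1.
\end{equation}
Fix one such point, and call these five numbers $\tau_1>\dots>\tau_5$. Let $Q(t)=\prod_{i=1}^5(t-\tau_i)^2$, and put $f_1=f_0+\varepsilon Q$ for a small $\varepsilon>0$.

The function $G_Q$ is nonnegative and vanishes at $(a_0,b_0)$. So every minimum point of $G_{f_1}$ on $\Delta$ is a minimum point of $G_{f_0}$ whose inner products all belong to $\{\tau_1,\ldots,\tau_5\}$. These inner products are ordered as in \eqref{eq:nodes}, so the point is $(a_0,b_0)$. The Hessian $H$ of $G_{f_1}$ at this point is positive definite. Indeed, $G_{f_0}$ and every term of $G_Q$ have a minimum there, and the terms $2Q(-a)+2Q(-b)$ have a positive definite Hessian.

For $j\in\{2,3\}$, choose a polynomial $Q_j$ of degree at most $5$ with $Q_j'(\tau_j)=1$ and $Q_j'(\tau_i)=0$ for $i\ne j$. At $(a_0,b_0)$, we have $\nabla G_{Q_3}=(-2,0)$ and $\nabla G_{Q_2}=(0,-2)$. For $c=(c_1,c_2)$ near $0$, consider
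\[
 f=f_1+c_1Q_3+c_2Q_2.
\]
By compactness, all minimum points of $G_f$ on $\Delta$ lie in a small disc around $(a_0,b_0)$ on which $G_f$ is strictly convex. There is therefore exactly one minimum point $\mu(c)$. By the implicit function theorem, $\mu$ is smooth near $0$ and $D\mu(0)=2H^{-1}$. This matrix is invertible, so the image of $\mu$ contains an open neighborhood $U\subset\Delta$ of $(a_0,b_0)$. By Theorem~\ref{thm:global}, every global minimizer for $f$ is congruent to $X(\mu(c))$.
\end{proof}

\end{document}
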